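\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\Res}{\mathop{\rm Res}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}

\title{Dilaton Equations and Symplectic Invariance of the Free Energies\\ for Arbitrary Spectral Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract}: Hock, Marchal and Orantin proved dilaton equations for logarithmic topological recursion on admissible spectral curves and used them to define free energies $F_h$. They conjectured that these are invariant under $x$-$y$ duality when the curve is rational and $dx$, $dy$ have at most simple poles.

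We prove dilaton equations and variational formulas for arbitrary meromorphic $dx$, $dy$ on a compact Riemann surface of any genus. In the same generality we compute $F_h-F_h^\vee$ for all $h\geq2$: it is an explicit sum of double Bernoulli numbers over the points where $x$ and $y$ have opposite non-zero orders. This proves the conjecture for $h\geq 2$, in every genus. It also gives framing independence for all framings, and a corrected free energy that is invariant under polynomial symplectomorphisms. For $h=1$ the conjecture fails as stated, and we determine the correction.

\tableofcontents

\section{Introduction}
\subsection{From the dilaton equations to symplectic invariance}
Topological recursion (TR) \cite{EO07} attaches correlators $\omega_{h,n}$ and free energies $F_h$ to a Riemann surface with two functions $x,y$. The free energies were expected to be invariant under transformations preserving $dx\wedge dy$ up to sign. The difficult case is the exchange of $x$ and $y$. Invariance was asserted in \cite{EO08}, but it does not hold for all curves \cite{BS}. For meromorphic $x,y$, Eynard and Orantin restored it by adding integrals of $\omega_{h,1}$ to $F_h$ \cite{EO13}. Using the $x$-$y$ duality of the correlators \cite{Swap,Log}, Hock \cite{Hock} wrote $F_h-F_h^\vee$ as a sum of residues, at the singularities of $x$ and $y$, of a form built from the correlators. He evaluated this sum for several families of curves.

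If $y$ has a logarithmic singularity where $x$ is regular, TR must be replaced by logarithmic topological recursion (LogTR) \cite{Log}. Hock, Marchal and Orantin \cite[Theorem 3.1]{HMO} found its dilaton equations for \emph{admissible} curves: the zeros of $dx$ are simple, and $dy$ has neither a zero nor a pole there. They defined the free energies accordingly. Their Conjecture 3.1 states that $F_h=F_h^\vee$ on $\mathbb P^1$ if all poles of $dx$ and $dy$ are simple.

We work with the generalized TR of Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin \cite{Gen}, which contains LogTR and puts no condition on $dx$ and $dy$. Our results are the following.
\begin{itemize}
\item The dilaton equations hold for every spectral curve (Theorem \ref{ThDil}). For admissible curves they reduce to those of \cite{HMO}.
\item One variational formula covers the deformations of $dy$ at fixed $dx$, for the correlators and for the free energies (Theorem \ref{ThVar}). It includes the residues of $dy$, which are kept fixed in \cite{HMO}.
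\item For $h\geq2$, the difference $F_h-F_h^\vee$ is given by a closed formula in which no correlator appears (Theorem \ref{ThXY}). It vanishes when all poles are simple.
\item An explicit correction of $F_h$ is a symplectic invariant of immersed curves (Theorem \ref{ThSymp}).
\item For $h=1$ there is a further term, which disproves the literal conjecture in that case (Theorem \ref{ThF1}).
\end{itemize}

Several ingredients are taken from earlier work. Our form $\Theta$ is, for $n=0$, essentially the dual of the integrand in \cite{Hock}. We show that its residues \emph{are} the dilaton equations, also at logarithmic and degenerate points, and we evaluate all its other residues. The mixed correlators and their identities come from \cite{Swap}, and the order count of Appendix \ref{AppXY} refines one in \cite[\S3]{Gen}. Deformation formulas for correlators are known in various settings \cite{EO07,Log,KP,Blob,HMO}; we prove the version we need. Framing independence was known for $\mathbb C^3$ and strip geometries \cite{BCMS,BHM}, and for generic framings of toric mirror curves it is tied to the remodeling theorem \cite{EO15}.

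\subsection{Structure of the article}
Section \ref{SecDef} recalls the recursion and the facts that we quote. Section \ref{SecDil} contains the dilaton equations and the definition of the free energies, and Section \ref{SecVar} the variational formulas. Section \ref{SecXY} treats $x$-$y$ duality and symplectic invariance, with examples. The longer proofs are in Appendices \ref{AppId}--\ref{AppF1}.

\subsection{Notations and reminders}
\begin{itemize}
\item $\Sigma$ is a compact Riemann surface with a Torelli marking. The Bergman kernel $B$ is normalized on the $\mathcal A$-cycles, and $S_B$ is its projective connection.
\item $\cS(u)=2\sinh(u/2)/u$, the $B_{2h}$ are the Bernoulli numbers, and $[u^k]$ extracts a coefficient.
\item The symbol $\oint$ includes the factor $1/2i\pi$.
\item For a one-form $\psi$ we set $D\psi=-d(\psi/dy)$ and $D^\vee\psi=-d(\psi/dx)$.
\item The symbol $\equiv$ is equality modulo differentials of single-valued meromorphic functions on the domain considered. For instance $\varphi D\psi\equiv(\partial_y\varphi)\psi$.
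\item A point has \emph{type} $(r,s)$ if, in a local coordinate centred at it,
\begin{equation}\label{type}
dx=\alpha z^{r-1}(1+O(z))dz,\qquad dy=\beta z^{s-1}(1+O(z))dz,\qquad\alpha\beta\neq0.
\end{equation}
It is \emph{special} if $r+s>0$ and $(r,s)\neq(1,1)$.
\end{itemize}

\section{Definition of the recursion and its known properties}\label{SecDef}
\subsection{Definition of generalized topological recursion}
\begin{definition}[Spectral curves]
A spectral curve is a tuple $(\Sigma,B,dx,dy,\cP)$, where $dx,dy$ are non-zero meromorphic one-forms and $\cP$ is any set of special points, called key points. The dual curve is $(\Sigma,B,dy,dx,\cP^\vee)$, where $\cP^\vee$ consists of the other special points.
\end{definition}

We collect the correlators in the series $\Omega(z_1,\dots,z_n)=\sum_h\hbar^{2h-2+n}\omega_{h,n}$, where $\omega_{0,2}=B$ and the term $\omega_{0,1}=ydx$ is left out. The series $\tilde\Omega$ is the same, with $dx_1dx_2/(x_1-x_2)^2$ subtracted when $n=2$. Let $\cI_{z,u}$ apply $u\hbar\cS(u\hbar\partial_x)\frac1{dx}$ to one argument and then set that argument to $z$. Formally, it integrates from $x-u\hbar/2$ to $x+u\hbar/2$. Define
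\begin{equation}\label{defW}
W(z,u)=\frac{dx}{u\hbar}\exp\Big(u\big(\cS(u\hbar\partial_x)-1\big)y+\sum_{k\geq1}\frac1{k!}\cI_{z,u}^{\,k}\tilde\Omega\Big)
=\frac{dx}{u\hbar}+\sum_{k\geq0}W_k(z)u^k,
\end{equation}
where $\cI_{z,u}^{\,k}$ acts on all arguments of the $k$-point series. At each order in $\hbar$ only finitely many $W_k$ occur. They are meromorphic on $\Sigma$ and depend on $x,y$ only through $dx,dy$. The first two are
\begin{equation}\label{W01}
W_0=\Omega(z),\qquad W_1=\frac{\hbar}{2dx}\big(\tilde\Omega(z,z)+\Omega(z)^2\big).
\end{equation}

Let $E$ be an expression in the series $\Omega$ and in $dx,dy$. We define $E(\cdot|w)$ by the Leibniz rule: $w$ is added to the arguments of one factor $\Omega$ in all possible ways. Iterating gives $E(\cdot|K)$ for a list of points $K$. For example, $W_0(z|K)=\Omega(z,K)$.

\begin{definition}[Generalized TR \cite{Gen}]
The correlators with $2h-2+n>0$ are defined, order by order in $\hbar$, by
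\begin{equation}\label{rec}
\Omega(z,K)-\delta_{|K|,1}B(z,K)=-\sum_{q\in\cP}\Res_{\zeta\to q}\Big(\int^\zeta B(\cdot,z)\Big)\sum_{k\geq1}D^kW_k(\zeta|K).
\end{equation}
\end{definition}

\subsection{Basic properties}
The arguments of $\Omega$ used so far will be called \emph{plain}. We also allow \emph{dual} arguments, written $z^\vee$. We define $W^\vee(z,v)$ and $W_k^\vee$ by \eqref{defW}, with $x$ and $y$ exchanged and with dual arguments.

\begin{proposition}[Known properties {\cite[\S\S2, 3, 5]{Gen}, \cite[\S1]{Swap}}]\label{Known}
There are symmetric meromorphic series $\Omega(K)$, for all non-empty lists $K$ of plain and dual points, with the following properties.
\begin{enumerate}
\item If all points are plain, $\Omega(K)$ is given by \eqref{rec} and has vanishing $\mathcal A$-periods. If all points are dual, it is the series of correlators of the dual curve.
\item For every list $K$, possibly empty,
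\begin{equation}\label{swap}
\Omega(z^\vee,K)=-\sum_{k\geq0}D^kW_k(z|K),\qquad \Omega(z,K)=-\sum_{k\geq0}(D^\vee)^kW_k^\vee(z|K).
\end{equation}
\item Apart from the term $B$ in $\Omega(z_1,z_2)$ and $\Omega(z_1^\vee,z_2^\vee)$, poles occur only when a plain point lies in $\cP$, a dual point lies in $\cP^\vee$, or a plain point meets a dual point.
\item Replacing $dy$ by $c\,dy$ multiplies $\omega_{h,n}$ by $c^{2-2h-n}$.
\item For an admissible curve, let $\cP$ consist of the zeros of $dx$ and the LogTR-vital points, which are the points of type $(1,0)$. Then \eqref{rec} is LogTR.
\end{enumerate}
\end{proposition}

For mixed lists, the location of the poles in (3) follows by induction from \eqref{swap}, since the points of $K$ enter only as arguments of $\Omega$.

\begin{remark}[Sign convention]\label{RemSign}
At a vital point with $y\sim\beta\ln z$, the form $\omega_{h,1}$ has the principal part of $+[\hbar^{2h}]\frac{\beta}{\cS(\hbar\partial_x/\beta)}\ln z\,dx$, as in \cite{Hock}. Definition 2.4 of \cite{HMO} is printed with the opposite sign, which belongs to the convention $\omega_{0,1}=-ydx$ of \cite{Log}. The sign used here is the one required by \eqref{swap}, and it gives the values of $F_h$, $h\geq2$, in the examples of \cite{HMO}. The dilaton equations and the formula defining $F_h$ for $h\geq2$ are unaffected. The last term of $F_1$ changes sign accordingly; see \eqref{F1}.
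\end{remark}

\section{Dilaton equations and definition of the free energies}\label{SecDil}
\subsection{Dilaton equations for arbitrary spectral curves}
The usual dilaton equation involves a primitive of $ydx$, which need not be meromorphic at a key point. We use instead the global meromorphic one-form
\begin{equation}\label{defTheta}
\Theta=\sum_{k\geq2}(\partial_y^{k-1}x)\,W_k,\qquad
\Theta_{h,n}(z;z_1,\dots,z_n)=[\hbar^{2h-1+n}]\,\Theta(z|z_1,\dots,z_n).
\end{equation}

\begin{theorem}[Dilaton equations]\label{ThDil}
For every spectral curve, every $n\geq1$ and every $h$ with $2h-2+n>0$,
\begin{equation}\label{dil}
(2-2h-n)\,\omega_{h,n}(z_1,\dots,z_n)=\sum_{q\in\cP}\Res_{z\to q}\Theta_{h,n}(z;z_1,\dots,z_n).
\end{equation}
\end{theorem}
\begin{proof}
Apply the case $n\geq1$ of Theorem \ref{ThVar}, proved in Appendix \ref{AppVar}, to the family $(1+\epsilon)dy$. Then use Proposition \ref{Known}(4).
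\end{proof}

\subsection{Definition of the free energies}
Formula \eqref{dil} needs no regularization at $n=0$.

\begin{definition}[Free energies]\label{DefF}
For $h\geq2$ we set $F_h=\omega_{h,0}=\frac1{2-2h}\sum_{q\in\cP}\Res_q\Theta_{h,0}$. We write $F_h^\vee$ for the free energy of the dual curve.
\end{definition}

\begin{proposition}[Comparison with the known formulas]\label{PropComp}
Let $q\in\cP$ have type $(r,s)$. Let $n\geq0$, $2h-2+n>0$ and $K=(z_1,\dots,z_n)$.
\begin{enumerate}
\item Suppose that $dx$ and $dy$ have no residue at $q$. Choose the primitive $y$ of order $s$ at $q$; if $s=1$, any primitive will do. Then, with $d\Phi=ydx$,
\[\Res_q\Theta_{h,n}=\Res_{z\to q}\Phi(z)\,\omega_{h,n+1}(z,K).\]
\item If $q$ is LogTR-vital, then
\[
\Res_q\Theta_{h,n}=-\Res_{z\to q}\big(x(z)-x(q)\big)\Big([\hbar^{2h-1+n}]W_1(z|K)-dy(z)\int^z\omega_{h,n+1}(\cdot,K)\Big).
\]
\end{enumerate}
Hence, for admissible curves, Theorem \ref{ThDil} is \cite[Theorem 3.1]{HMO}, and $F_h$ is the free energy of \cite[Definition 3.1]{HMO}.
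\end{proposition}
\begin{proof}
Choose the primitive $x$ of order $r$ at $q$. In both cases $xdy$ has a holomorphic primitive $\Phi^\vee$. By \eqref{swap}, $\sum_{k\geq0}(\partial_y^k\Phi^\vee)W_k(z|K)\equiv-\Phi^\vee\Omega(z^\vee,K)$, and the right side is regular at $q$. Therefore
\[\Res_q\Theta(z|K)=-\Res_q\big(\Phi^\vee W_0+xW_1\big)(z|K).\]
Integrating the first term by parts gives (2).

In case (1), take $\Phi^\vee=xy-\Phi$. Lemma \ref{LemPair}, with $f=x(z_1)y(z_2)$, gives
\[\Res_q(xyW_0+xW_1)(z|K)=-\Res_q(xyW_0^\vee+yW_1^\vee)(z|K).\]
Here $xy$, $y/dy$ and $W_0^\vee$ are regular at $q$. By \eqref{W01} so is $dy\,W_1^\vee$, except for its term $(h,n)=(1,0)$. The right side therefore vanishes, which proves (1).

The last assertion follows from \eqref{W01}, because in LogTR only the $\omega_{h,1}$ have poles at vital points.
\end{proof}

\section{Variational formulas}\label{SecVar}
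For a meromorphic one-form $\eta$, put
\begin{equation}\label{Thetaeta}
\Theta^\eta=\sum_{k\geq2}f^\eta_k\,W_k,\qquad
f^\eta_k=\sum_{j=1}^{k-1}\binom{k-1}{j}(\partial_y^jx)\,\partial_y^{k-1-j}\frac{\eta}{dy}.
\end{equation}
Define $\Theta^\eta_{h,n}$ as in \eqref{defTheta}. Note that $\Theta^{dy}=\Theta$.

Let $U$ be a union of coordinate discs with disjoint closures, and let $\gamma=\partial U$. Fix $(\Sigma,B,dx)$. Consider a family $dy_\epsilon$ of meromorphic forms which is holomorphic in $\epsilon$ near $\gamma$, and such that $\eta=\partial_\epsilon dy_\epsilon$ is meromorphic on $\Sigma$. Assume that $dx$ and $dy_\epsilon$ have no zero or pole on $\gamma$, and take as key points the special points in $U$. Every spectral curve arises in this way from small discs. Inside $U$, zeros and poles may move, collide or change their residues.

\begin{theorem}[Variational formulas]\label{ThVar}
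For $n\geq0$, $2h-2+n>0$ and $z_1,\dots,z_n\notin\overline U$, the correlator $\omega_{h,n}$ is holomorphic in $\epsilon$, and
\[\partial_\epsilon\,\omega_{h,n}(z_1,\dots,z_n)=\oint_{z\in\gamma}\Theta^\eta_{h,n}(z;z_1,\dots,z_n).\]
\end{theorem}
\begin{proof}
See Appendix \ref{AppVar} for $n\geq1$ and Appendix \ref{AppVarF} for $n=0$.
\end{proof}

\section{Duality and symplectic invariance of the free energies}\label{SecXY}
\subsection{The $x$-$y$ duality for $h\geq2$}
At a point $p$ of type $(r_p,-r_p)$ with $r_p\neq0$, set $t_p=-\alpha\beta/r_p^2$ in the notation \eqref{type}. Thus $xy\sim t_p$ at $p$, once the finite one of $x,y$ is normalized to vanish there. Define
\begin{equation}\label{chi}
\chi_h(r,t)=(2h-3)!\;r\,t^{2-2h}\,[\theta^{2h}]\frac1{\cS(\theta)\cS(\theta/r)}.
\end{equation}
This function is odd in $r$, and $\chi_h(-1,t)=\frac{B_{2h}}{2h(2h-2)}t^{2-2h}$.

\begin{theorem}[$x$-$y$ duality of the free energies]\label{ThXY}
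For every spectral curve and every $h\geq2$,
\[F_h-F_h^\vee=\sum_{p\,:\;r_p=-s_p\neq0}\chi_h(r_p,t_p).\]
\end{theorem}
\begin{proof}See Appendix \ref{AppXY}.\end{proof}

\begin{corollary}[The conjecture of \cite{HMO} for $h\geq2$]
If $dx$ and $dy$ have at most simple poles, then $F_h=F_h^\vee$ for all $h\geq2$. The genus of $\Sigma$ and the zeros of $dx$ and $dy$ are arbitrary.
\end{corollary}
\begin{proof}All types satisfy $r,s\geq0$, so the sum is empty.\end{proof}

\subsection{Symplectic invariance}
Call a curve \emph{immersed} if $dx$ and $dy$ have no common zero. For such a curve we take as key points the special points with $r>s$. This choice commutes with duality, and it is the choice of LogTR when the curve is admissible. Set
\[\widehat F_h=F_h-\sum_{p\,:\;r_p=-s_p>0}\chi_h(r_p,t_p),\]
with the convention $\widehat F_h=0$ if $dx$ or $dy$ vanishes identically.

\begin{theorem}[Symplectic invariance]\label{ThSymp}
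Let the curve be immersed and let $h\geq2$.
\begin{enumerate}
\item $\widehat F_h$ is invariant under all complex linear transformations of $(x,y)$ of determinant $\pm1$.
\item If $x$ and $y$ are meromorphic, $\widehat F_h$ is invariant under all polynomial automorphisms of $\mathbb C^2$ with Jacobian $\pm1$.
\end{enumerate}
\end{theorem}
\begin{proof}See Appendix \ref{AppXY}.\end{proof}

If all poles are simple, then $\widehat F_h=F_h$. The free energies of a smooth mirror curve of any genus are therefore unchanged by $x\mapsto x+fy$, for \emph{every} $f\in\mathbb C$. This includes the framings at which vital points appear or ramification points collide.

\subsection{The free energy $F_1$}
Suppose that both the curve and its dual are admissible. With the sign of Remark \ref{RemSign}, the definition in \cite{HMO} reads
\begin{equation}\label{F1}
F_1=-\frac12\ln\tau_B-\frac1{24}\sum_{i}\ln y'(p_i)+\frac1{24}\sum_{q\text{ vital}}\Big(\frac{y}{\beta_q}-\ln(x-x(q))\Big)\Big|_q .
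\end{equation}
Here the $p_i$ are the zeros of $dx$, and $\beta_q=\Res_qdy$. Both $y'(p_i)$ and $S_B(p_i)$ are taken in the coordinate $\sqrt{x-x(p_i)}$.

The Bergman tau-function is defined up to a constant by $\delta\ln\tau_B=-\frac1{12}\sum_iS_B(p_i)\,\delta x(p_i)$. This equation makes sense along holomorphic families $(\Sigma,x,y)$ in which the types of the points, and the periods and residues of $dx$ and $dy$, are constant. We compare $F_1$ and $F_1^\vee$ along such families. In the notation \eqref{type}, put
\[\ell_p(x)=\tfrac1r\ln\alpha\quad(r\neq0),\qquad \ell_p(x)=\big(x/\alpha-\ln z\big)\big|_p\quad(r=0),\]
and define $\ell_p(y)$ in the same way from $s$ and $\beta$. The difference $\ell_p(y)-\ell_p(x)$ does not depend on the coordinate $z$.

\begin{theorem}[$x$-$y$ duality for $F_1$]\label{ThF1}
Along every such family,
\[F_1-F_1^\vee=\frac1{24}\sum_{p\,:\;r_p+s_p\leq0}(r_ps_p-1)\big(\ell_p(y)-\ell_p(x)\big)+\mathrm{const}.\]
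If all poles are simple, the right side is $\frac1{24}\sum_p(x/\alpha_p-y/\beta_p)|_p+\mathrm{const}$, summed over the common poles of $dx$ and $dy$.
\end{theorem}
\begin{proof}See Appendix \ref{AppF1}.\end{proof}

\subsection{Examples}
\begin{example}
For $x=z+t/z$ and $y=z$, the set $\cP^\vee$ is empty and $z=0$ has type $(-1,1)$. Theorem \ref{ThXY} gives the Gaussian free energies $F_h=\frac{B_{2h}}{2h(2h-2)}t^{2-2h}$.
\end{example}
\begin{example}
For $x=z^2/2$ and $y=(z-1)^{-2}$, the set $\cP^\vee$ is empty and $\infty$ has type $(-2,2)$ with $t=1/2$. Hence $F_h=\chi_h(-2,1/2)$, and $F_2=-53/3840$. A direct evaluation from the genus two Witten--Kontsevich numbers gives the same value.
\end{example}
\begin{example}
Take $x=\ln z$ and $y=\ln(1-z/a)$. Neither side has a ramification point. By \eqref{F1}, $F_1$ is independent of $a$, while $F_1^\vee=\frac1{24}\ln(-a)+\mathrm{const}$. So Conjecture 3.1 of \cite{HMO} does not hold literally for $h=1$, with either sign convention. The cause is that $F_1$ depends on the integration constants of $x$ and $y$.
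\end{example}

\section{Conclusion and future directions}
For $h\geq2$, the dilaton equations and the $x$-$y$ duality of the free energies are now available without any condition on $dx$ and $dy$. We have not treated $F_0$, and $F_1$ only for curves that are admissible on both sides. It would also be natural to extend Theorem \ref{ThVar} to deformations of $\Sigma$, and Theorem \ref{ThSymp} to birational symplectomorphisms of $\mathbb C^*\times\mathbb C^*$.

\appendix
\section{Identities for $W$ and $W^\vee$}\label{AppId}
In this appendix and the next, the local identities are written for $K=\emptyset$. Applying $(\cdot|K)$ to each line gives them for every list $K$ of points away from $z$. The terms containing no $\Omega$ then drop out.

\begin{lemma}[Poles on the diagonal]\label{LemDiag}
For $\varphi$ holomorphic near a point $z$ of type $(1,1)$,
\begin{align}
\Res_{w\to z}\varphi(w)W(z,u|w)&=u\hbar\,\big(\cS(u\hbar\partial_x)\partial_x\varphi\big)\,W(z,u),\label{diag1}\\
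\Res_{w\to z}\varphi(w)W^\vee(w,v|z^\vee)&=-v\hbar\,\cS(v\hbar D)D\big(\varphi\,W^\vee(z,v)\big).\label{diag2}
\end{align}
\end{lemma}
\begin{proof}
By Proposition \ref{Known}(3), the pole comes only from the term $B$, created when the new point is added to a one-point series in the exponent. This gives \eqref{diag1}. For \eqref{diag2}, we may replace $B$ by $dy(w)dy(z)/(y(w)-y(z))^2$. Then use
\[\Res_{w\to z}\psi(w)\,\partial_{y(w)}^{2j}\frac{dy(z)}{(y(w)-y(z))^2}=-D^{2j+1}\psi(z).\qedhere\]
\end{proof}

The next identity is the parametric duality of \cite[\S1]{Swap}, where $x,y$ are meromorphic. We include a short local proof.

\begin{lemma}[Parametric duality]\label{LemPar}
$\sum_{k\geq0}v^kW_k^\vee=-\sum_{k\geq0}(D-v\,\partial_yx)^kW_k$.
\end{lemma}
\begin{proof}
We compute $\Res_{w\to z}e^{vx(w)}\Omega(w,z^\vee)$ in two ways. The first relation in \eqref{swap} and \eqref{diag1} give
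\[-v\hbar\,\cS(v\hbar D)\Big(e^{vx}\frac{dx}\hbar+D\sum_{k\geq0}D^k(e^{vx}W_k)\Big).\]
The second relation, integration by parts in $w$, and \eqref{diag2} give
\[v\hbar\,\cS(v\hbar D)\Big(-e^{vx}\frac{dx}\hbar+D\sum_{k\geq0}e^{vx}v^kW_k^\vee\Big).\]
Let $\Psi$ be the difference of the two sides in the lemma. We have $De^{vx}=e^{vx}(D-v\partial_yx)$, and $\cS(v\hbar D)$ is invertible. Hence $(D-v\partial_yx)\Psi=0$. At each order in $\hbar$, $\Psi$ is a polynomial in $v$ whose top coefficient must vanish. So $\Psi=0$.
\end{proof}

\begin{lemma}[Pairing]\label{LemPair}
Let $f(z_1,z_2)$ be defined near the diagonal, and let $f_{j,k}$ be the restriction of $\partial_{x(z_1)}^j\partial_{y(z_2)}^kf$ to the diagonal. On any domain where all $f_{j,k}$ are single-valued and meromorphic,
\[\sum_{k\geq0}f_{0,k}W_k+\sum_{j\geq0}f_{j,0}W_j^\vee\equiv0.\]
\end{lemma}
\begin{proof}
We have $\partial_yf_{j,k}=f_{j,k+1}+(\partial_yx)f_{j+1,k}$. So for any polynomial $\psi(v)$ whose coefficients are one-forms,
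\[\sum_jf_{j,k}[v^j](D-v\partial_yx)\psi\equiv\sum_jf_{j,k+1}[v^j]\psi.\]
Apply this repeatedly to Lemma \ref{LemPar}.
\end{proof}

Take $f=\int_{z_1}^{z_2}(x-x(z_1))\,\eta$. All its $f_{j,k}$ are meromorphic on $\Sigma$, and $f_{0,0}=f_{1,0}=f_{0,1}=0$. For $k\geq2$ we find $f_{0,k}=f_k^\eta$ and $f_{k,0}=\partial_x^{k-2}(\eta/dx)$. Therefore, on all of $\Sigma$,
\begin{equation}\label{dualTheta}
\Theta^\eta\equiv-\sum_{k\geq2}\Big(\partial_x^{k-2}\frac\eta{dx}\Big)W_k^\vee,\qquad\text{and in particular}\qquad\Theta\equiv-\Theta^\vee.
\end{equation}
Suppose that $\eta=db$ and $b\,dx=da$, with $a,b$ single-valued on some domain. The second relation in \eqref{swap} gives $\sum_{k\geq0}(\partial_x^ka)W_k^\vee\equiv-aW_0$. So on that domain
\begin{equation}\label{local}
\Theta^\eta\equiv aW_0+aW_0^\vee+bW_1^\vee.
\end{equation}

Finally, for a variation $\Delta$ of the series $\Omega$, let
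\[L_{z,u}[\Delta]=W(z,u)\sum_{k\geq1}\frac1{k!}\cI^{\,k}_{z,u}\Delta,\qquad \cL[\Delta](z)=-\sum_{k\geq0}D^k[u^k]L_{z,u}[\Delta].\]
These are the linearizations of \eqref{defW} and of the first relation in \eqref{swap}. The exponential formula gives
\begin{equation}\label{sym}
L_{z,u}[W(\zeta,v|\cdot)]=W(z,u)W(\zeta,v)\Big(\exp\sum_{k,l\geq1}\frac{\cI_{z,u}^{\,k}\cI_{\zeta,v}^{\,l}\Omega}{k!\,l!}-1\Big)=L_{\zeta,v}[W(z,u|\cdot)].
\end{equation}
Apply $-\sum_kD^k[u^k]$ in the variable $z$, and use \eqref{swap} on the right side. This gives
\begin{equation}\label{exch}
\cL[W(\zeta,v|\cdot)](z)=W(\zeta,v|z^\vee).
\end{equation}

\section{Proof of Theorem \ref{ThVar} for the correlators}\label{AppVar}
The sum of residues in \eqref{rec} is an integral over $\gamma$, and $\gamma$ may be moved slightly. By induction, the plain series depend holomorphically on $\epsilon$ outside $U$ and near $\gamma$. By \eqref{swap}, so do the mixed series near $\gamma$. Cauchy's formula extends this to dual points in $U$.

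Write $\delta=\partial_\epsilon$. For a list $K$ whose plain points are outside $\gamma$ and whose dual points are inside, put $I(K)=\oint_{\zeta\in\gamma}\Theta^\eta(\zeta|K)$. We continue $I$ analytically across $\gamma$ by moving the contour. We shall prove, for all non-empty $K$, that
\begin{equation}\label{varmixed}
\hbar\,\delta\Omega(K)=I(K).
\end{equation}

\subsection{The explicit variation}
Let $\delta'$ denote the variation of an expression through $dy$ alone, with all $\Omega$ frozen. By $\delta'\Omega(z^\vee)$ we mean $\delta'$ of the right side of the first relation in \eqref{swap}. We claim that
\begin{equation}\label{expl}
\Res_{\zeta\to z}\Theta^\eta(\zeta|z^\vee)=\hbar\,\delta'\Omega(z^\vee).
\end{equation}
Choose $a,b$ as in \eqref{local} near $z$. Then $\delta'W=u\big((\cS(u\hbar\partial_x)-1)b\big)W$. Also $\delta'D=-D\circ(\partial_yb)=[D,Db]$, where $b$ acts by multiplication. Hence $\delta'(D^k)=D^{k+1}b-DbD^k$.

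By \eqref{swap} and \eqref{diag1},
\[\Res_{\zeta\to z}a(\zeta)\Omega(\zeta,z^\vee)=-b\,dx-\hbar\sum_{k\geq0}\big(D^k\delta'W_k+D^{k+1}(bW_k)\big).\]
By \eqref{diag2} and \eqref{swap},
\[\Res_{\zeta\to z}(aW_0^\vee+bW_1^\vee)(\zeta|z^\vee)=da-\hbar D\big(b\,\Omega(z^\vee)\big)=b\,dx+\hbar\sum_{k\geq0}D\big(bD^kW_k\big).\]
The sum of these two lines is $-\hbar\,\delta'\sum_kD^kW_k$. By \eqref{local}, this proves \eqref{expl}.

\subsection{End of the proof}
Let $z$ lie just outside $\gamma$. By \eqref{exch} and \eqref{expl},
\[\cL[I](z|K)=\oint_{\zeta\in\gamma}\Theta^\eta(\zeta|z^\vee,K)=I(z^\vee,K)-\hbar\,\delta'\Omega(z^\vee,K),\]
because the contour defining $I(z^\vee,K)$ must enclose $z$. Differentiating \eqref{swap} gives
\[\delta\Omega(z^\vee,K)=\delta'\Omega(z^\vee,K)+\cL[\delta\Omega](z|K).\]
Therefore $\Delta=\hbar\,\delta\Omega-I$ satisfies
\begin{equation}\label{hom}
\Delta(z^\vee,K)=\cL[\Delta](z|K).
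\end{equation}

Consider plain lists first, and choose the $\mathcal A$-cycles outside $\overline U$. The form $\Delta(z,K)$ is holomorphic in $z\notin U$ and has vanishing $\mathcal A$-periods. For $\delta\Omega$ this holds because $\delta B=0$. For $I$ it holds because $z$ enters only through factors $\Omega(z,\zeta,\dots)$. The form $\Delta(z^\vee,K)$ is holomorphic in $z\in U$, since $U$ contains no point of $\cP^\vee$.

Suppose that $\Delta=O(\hbar^m)$ on all plain lists. Then \eqref{hom} gives
\[[\hbar^m]\Delta(z^\vee,K)=-[\hbar^m]\Delta(z,K),\]
since every other term of $\cL[\Delta]$ carries a further positive power of $\hbar$. So $[\hbar^m]\Delta(z,K)$ extends to a holomorphic differential on $\Sigma$ with vanishing $\mathcal A$-periods, and it is zero. Hence $\Delta=0$ on plain lists, which is Theorem \ref{ThVar} for $n\geq1$. For general lists, \eqref{varmixed} follows from \eqref{hom} by induction on the number of dual points. \qed

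\section{Proof of Theorem \ref{ThVar} for the free energies}\label{AppVarF}
Fix $h\geq2$ and put $\lambda(\eta)=\oint_\gamma\Theta^\eta_{h,0}$. Let $V$ be the space of meromorphic one-forms on $\Sigma$ with no pole on $\gamma$. For $\eta_1,\eta_2\in V$, let $\delta_i$ be the derivative along $dy+\epsilon\eta_i$, and set
\[C(\eta_1,\eta_2)=\delta_1\lambda(\eta_2)-\delta_2\lambda(\eta_1).\]
It suffices to show that $C=0$. Indeed, $(2-2h)F_h=\lambda(dy)$, and for fixed $\eta$ the number $\lambda(\eta)$ is homogeneous of degree $1-2h$ in $dy$. So $C(\eta,dy)=0$ gives
\[(2-2h)\,\delta F_h=\lambda(\eta)+(1-2h)\lambda(\eta)=(2-2h)\lambda(\eta).\]
Below, $\gamma^+$ and $\gamma^-$ are contours just outside and just inside $\gamma$.

\subsection{Locality of $C$}
By \eqref{varmixed},
\[\hbar\,\delta_1\oint_\gamma\Theta^{\eta_2}=\hbar\oint_\gamma\delta_1'\Theta^{\eta_2}+\oint_{z\in\gamma^+}\oint_{\zeta\in\gamma}\sum_{k,l}f_k^{\eta_1}(\zeta)f_l^{\eta_2}(z)[v^ku^l]L_{z,u}[W(\zeta,v|\cdot)].\]
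By \eqref{sym}, the last integrand is symmetric under $(1,\zeta)\leftrightarrow(2,z)$. After antisymmetrization, the double integral therefore reduces to the integral of a residue at $\zeta=z$. Integrating by parts, we get
\[C(\eta_1,\eta_2)=\oint_\gamma\eta_1\,T\eta_2,\]
where $T$ is a linear differential operator with coefficients holomorphic near $\gamma$.

\subsection{Vanishing on a subspace of finite codimension}
Let $V_0\subset V$ consist of the forms $\eta=d\,\partial_xa$ with $a$ single-valued near $\gamma$. It has finite codimension. Take $\eta_1,\eta_2\in V_0$ and put $b_i=\partial_xa_i$. By \eqref{local} we may replace $\Theta^{\eta_i}$ by $X_i+Y_i$, where
\[X_i=a_iW_0,\qquad Y_i=a_iW_0^\vee+b_iW_1^\vee.\]
For an expression $E(\zeta)$, define
\[\nabla_2(z)E=a_2(z)E(\zeta|z^\vee)+\frac{\hbar\,b_2(z)}{2dy(z)}\big(E(\zeta|z^\vee,z^\vee)+2\Omega(z^\vee)E(\zeta|z^\vee)\big).\]
We need the coefficient of $\hbar^{2h}$ in the next formula, so we discard terms of order at most $\hbar^2$. By \eqref{W01} and \eqref{varmixed},
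\begin{multline*}
\hbar\,\delta_1\oint_\gamma(X_2+Y_2)=\oint_{z\in\gamma^+}\oint_{\zeta\in\gamma}a_2(z)(X_1+Y_1)(\zeta|z)\\
+\oint_{z\in\gamma^-}\oint_{\zeta\in\gamma}\nabla_2(z)(X_1+Y_1)(\zeta)-\hbar\oint_\gamma b_2(\partial_yb_1)W_1^\vee.
\end{multline*}
We examine the effect of exchanging $1$ and $2$.

The term $a_1(\zeta)a_2(z)\Omega(\zeta,z)$ has no pole on the diagonal at these orders, so its integral is symmetric. We have $\nabla_2(z)X_1(\zeta)=a_1(\zeta)Y_2(z|\zeta)$, so the two mixed terms are exchanged, together with the order of their contours.

The remaining integrand $M=\nabla_2(z)Y_1(\zeta)$ is symmetric under $(1,\zeta)\leftrightarrow(2,z)$. Its antisymmetrized integral is thus $\oint_z\Res_{\zeta\to z}M$. Up to terms regular on the diagonal,
\[M=\hbar B(\zeta,z)\big(a_1(\zeta)b_2(z)J(z)+b_1(\zeta)J(\zeta)a_2(z)+b_1(\zeta)b_2(z)Q(\zeta,z)\big),\]
where
\[J(z)=\frac{\Omega(z^\vee)}{dy(z)},\qquad Q(\zeta,z)=\hbar\,\frac{\Omega(\zeta^\vee,z^\vee)-B(\zeta,z)+\Omega(\zeta^\vee)\Omega(z^\vee)}{dy(\zeta)dy(z)}.\]
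The function $Q$ is symmetric. At the orders considered, its restriction to the diagonal is $Q_0=2W_1^\vee/dy$. Using $da_i=b_idx$, we obtain
\[\Res_{\zeta\to z}M=\hbar\big(b_2J\,da_1+a_2\,d(b_1J)+b_2Q_0\,db_1+\tfrac12b_1b_2\,dQ_0\big)\equiv\hbar\,(b_2\partial_yb_1-b_1\partial_yb_2)W_1^\vee.\]
This cancels the antisymmetrization of the single integral. So $C$ vanishes on $V_0\times V_0$.

\subsection{End of the proof}
For $\eta_2\in V_0$, the functionals $C(\cdot,\eta_2)$ vanish on $V_0$, so they lie in a finite-dimensional space. They are therefore zero for all $\eta_2$ in a subspace $V_1$ of finite codimension. By Runge's theorem on $\Sigma$, forms in $V$ approximate uniformly on $\gamma$ any form holomorphic near $\gamma$. Hence $T$ annihilates $V_1$. A non-zero ordinary differential operator has a finite-dimensional kernel on an annulus, whereas $V_1$ is infinite-dimensional. So $T=0$ near each component of $\gamma$, and $C=0$. \qed

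\section{Proof of Theorems \ref{ThXY} and \ref{ThSymp}}\label{AppXY}
The form $\Theta_{h,0}$ is meromorphic on $\Sigma$ and regular at points of type $(1,1)$. By \eqref{dualTheta}, its residues on $\cP^\vee$ add up to $-(2-2h)F_h^\vee$. The residue theorem gives
\begin{equation}\label{resth}
(2h-2)(F_h-F_h^\vee)=\sum_{p\,:\;r_p+s_p\leq0}\Res_p\Theta_{h,0}.
\end{equation}

\subsection{Reduction to monomial curves}
Let $p\notin\cP$ have type $(r,s)$. We measure the order of a one-form at $p$ relative to $dz/z$, so that positive order means holomorphic. Set
\[\Gamma=\frac{dz_1dz_2}{(z_1-z_2)^2}-\frac{dx_1dx_2}{(x_1-x_2)^2}.\]
The exponent in \eqref{defW} is a sum of terms of three kinds:
\begin{enumerate}
\item[(i)] multiples of $u(u\hbar)^k\partial_x^ky$ with $k\geq2$; these have order at least $s-kr$;
\item[(ii)] $(u\hbar)^k$ times an $x$-derivative of total order $k-2$ of $\Gamma/dx_1dx_2$ on the diagonal, with $k\geq2$; these have order at least $-kr$;
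\item[(iii)] $(u\hbar)^k$, with $k\geq1$, times a non-negative power of $\hbar$ and a derivative of a stable correlator or of the regular part of $B$; these have order at least $1-kr$.
\end{enumerate}
The bounds in (i) and (iii) hold because $\partial_x$ lowers the order by at most $r$, and the differentials in (iii) are holomorphic at $p$. For (ii), replace $x'(z)$ by $c^{1-r}x'(cz)$. This replaces the function $g(z)$ in question by $c^{kr}g(cz)$, which must converge as $c\to0$. In (i) and (ii), the coefficient of the lowest allowed power of $z$ is that of the \emph{model}
\[dx=\alpha z^{r-1}dz,\qquad dy=\beta z^{s-1}dz.\]

A monomial of $\Theta$ is the product of $\partial_y^{l-1}x$, of $dx/(u\hbar)$, and of terms (i)--(iii), with degree $l\geq2$ in $u$. Let $\kappa$ be the sum of the values of $k$ in these terms. Let $m_1$ and $m_3$ be the numbers of factors of kinds (i) and (iii). Then $l=\kappa+m_1-1$, and the order of the monomial is at least
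\[\big(r-(l-1)s\big)+r+(m_1s-\kappa r)+m_3=(2-\kappa)(r+s)+m_3.\]
The conditions $l\geq2$ and $\kappa\leq2$ force a single factor of kind (i) with $k=2$, and this contributes only to $h=1$. So $\kappa\geq3$ when $h\geq2$.

If $r+s<0$, the form $\Theta_{h,0}$ is therefore holomorphic at $p$. If $r+s=0$, its residue equals that of the model, with all terms (iii) omitted.

\subsection{Residues of the models}
Put $x_\pm=x\pm u\hbar/2$. Let $z_\pm$ and $z'_\pm$ be the values of $z$ and $dz/dx$ at $x_\pm$. Since $\Gamma=d_1d_2\ln\frac{z_1-z_2}{x_1-x_2}$, the model has
\begin{equation}\label{model}
W=\frac{\sqrt{z'_+z'_-}}{z_+-z_-}\exp\Big(\frac1\hbar\int_{x_-}^{x_+}ydx-uy\Big)dx.
\end{equation}

If $r=s=0$, then $x=\alpha\ln z$ and $y$ is linear in $x$. So $\Theta=(\alpha/\beta)W_2$. But $W=dx/(u\hbar\,\cS(u\hbar/\alpha))$ is odd in $u$, so the residue is zero.

If $r=-s\neq0$, then $x=\alpha z^r/r$ and $y=t/x$ with $t=t_p$. Set $N=t/\hbar$, $\sigma=u\hbar/x$ and $\theta=\ln(x_+/x_-)$, so that $\sigma=2\tanh(\theta/2)$. Then \eqref{model} becomes
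\[W=e^{N(\theta-\sigma)}g\,\frac{dx}x,\qquad g=\frac{\cosh(\theta/2)}{\theta\,\cS(\theta/r)}.\]
Since $\partial_y^{k-1}x=(-1)^{k-1}(k-1)!\,t\,y^{-k}$, we get
\[\Theta=t\,\frac{dx}x\sum_{k\geq2}(-1)^{k-1}(k-1)!\,N^{-k}[\sigma^k]\big(e^{N(\theta-\sigma)}g\big).\]
Expand the exponential. Its $j$-th term contributes to $\hbar^{2h-1}$ exactly when $k=2h-1+j$. As $\theta-\sigma=O(\sigma^3)$, the binomial series gives
\begin{align*}
\Res_p\Theta_{h,0}&=r\,t^{2-2h}(2h-2)!\Res_{\sigma=0}\frac{g\,d\sigma}{\sigma}\sum_{j\geq0}\binom{2h-2+j}{j}\frac{(\sigma-\theta)^j}{\sigma^{2h-1+j}}\\
&=r\,t^{2-2h}(2h-2)!\Res_{\sigma=0}\frac{g\,d\sigma}{\sigma\,\theta^{2h-1}}.
\end{align*}
Finally $g\,d\sigma/\sigma=d\theta/(\theta^2\cS(\theta)\cS(\theta/r))$, so the residue is $(2h-2)\chi_h(r,t)$. With \eqref{resth}, this proves Theorem \ref{ThXY}. \qed

\subsection{Proof of Theorem \ref{ThSymp}}
Theorem \ref{ThXY} and the oddness of $\chi_h$ in $r$ show that $\widehat F_h$ is invariant under the swap of $x$ and $y$.

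Next consider the shears $y_\epsilon=y+\epsilon R(x)$, where $R$ is linear in case (1) and polynomial in case (2). They preserve the property of being immersed. At a point with $r>s$ and $r+s\geq0$ we have $r\geq1$, so $x$ is finite there. Hence $dy_\epsilon$ has the same leading term for all $\epsilon$. Since the shear can be reversed, this set of points is independent of $\epsilon$. So are $\cP$ and the correction term in $\widehat F_h$.

If this set is empty, $\widehat F_h=0$ for all $\epsilon$. Otherwise $dy_\epsilon$ never vanishes identically. We apply Theorem \ref{ThVar} locally in $\epsilon$, with small discs around $\cP$. By the argument principle, no other special point enters these discs. Using \eqref{dualTheta},
\[\partial_\epsilon F_h=-[\hbar^{2h-1}]\sum_{q\in\cP}\Res_q\sum_{k\geq2}R^{(k-1)}(x)\,W_k^\vee.\]
At $q\in\cP$ we have $r\geq1$ and $s\leq1$, and the stable dual correlators are regular. There are three cases.
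\begin{itemize}
\item If $s=1$, then $y$ is a local coordinate and all $W_k^\vee$ are holomorphic.
\item If $s<0$, apply (i)--(iii) to the dual curve. Every monomial of $W_k^\vee$ has order at least $s+\min(r-2s,\,-2s,\,1-s)\geq1$, so it is holomorphic.
\item If $s=0$, we are in case (1), and only $W_2^\vee$ occurs. Terms (i) and (iii) have positive order. The residue of $W^\vee$ is thus that of $dy/(v\hbar\,\cS(v\hbar/\beta))$, which is odd in $v$. So $W_2^\vee$ has no residue.
\end{itemize}
Hence $\widehat F_h$ is invariant under shears.

The swap and the linear shears generate all matrices of determinant $\pm1$, which proves (1). By Jung's theorem \cite{Jung}, every polynomial automorphism of $\mathbb C^2$ is a product of linear maps and polynomial shears. The matrices $\mathrm{diag}(1,c)$ normalize both $SL_2(\mathbb C)$ and the group of shears. So if the Jacobian is $\pm1$, all linear factors can be taken of determinant $\pm1$. This proves (2). \qed

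\section{Proof of Theorem \ref{ThF1}}\label{AppF1}
Let $\delta$ be the derivative along the family at a fixed local coordinate. The form $\rho=\delta y\,dx-\delta x\,dy$ does not depend on that coordinate. It is single-valued and meromorphic, because the periods and residues are constant. Put $\mu=x''/x'$ and $\nu=y''/y'$, and consider
\[G=\frac{S_B-\{x;z\}}{12\,x'y'}-\frac1{24}\partial_y^2\partial_xy=\frac{2S_B-\mu'-\nu'+\mu\nu}{24\,x'y'},\]
where $\{x;z\}=\mu'-\mu^2/2$ is the Schwarzian derivative. The first expression shows that $G$ is a meromorphic function on $\Sigma$. The second shows that it is symmetric in $x$ and $y$. We compute the residues of
\[24\,\rho G=\Big(\frac{\delta y}{y'}-\frac{\delta x}{x'}\Big)(2S_B-\mu'-\nu'+\mu\nu)\,dz.\]
\begin{itemize}
\item At a zero $p_i$ of $dx$, take $x=x(p_i)+z^2$. The second factor is $2S_B+z^{-2}-\nu'+\nu/z$. The residue is $\delta\ln y'(p_i)-S_B(p_i)\,\delta x(p_i)$.
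\item At a vital point $q$, take $z=x-x(q)$ and write $y=\beta_q\ln z+y_0+O(z)$. The second factor is $-z^{-2}+O(1)$. The residue is $-\delta y_0/\beta_q$.
\end{itemize}
Comparison with \eqref{F1} gives $\delta F_1=-\sum_{\cP}\Res\rho G$. The swap reverses the sign of $\rho$, so $\delta F_1^\vee=\sum_{\cP^\vee}\Res\rho G$. By the residue theorem,
\[\delta(F_1-F_1^\vee)=\sum_{p\,:\;r_p+s_p\leq0}\Res_p\rho G.\]
At these points $r,s\leq1$ by admissibility, and the second factor is $(rs-1)z^{-2}+O(z^{-1})$.

If $r,s\leq0$, the first factor is $z\,\delta(\ell_p(y)-\ell_p(x))+O(z^2)$. So the residue of $24\rho G$ is $(rs-1)\,\delta(\ell_p(y)-\ell_p(x))$.

If $s=1$, take $z=y-y(p)$, so that $\ell_p(y)=0$. The second factor is $2S_B-\mu'$, which has no $z^{-1}$ term. The first factor is $\delta y(p)-z\,\delta\ell_p(x)+O(z^2)$, and the same formula results. The case $r=1$ is symmetric. Summing over $p$ proves the theorem. \qed

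\end{document}
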